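# Convergence of the Heavy Top Expansion in the Two-Loop Evaluation of $M_W$ and $\sin^2\theta_{eff}^{lept}$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine for which Higgs masses the Heavy Top-mass Expansion (HTE) of the complete two-loop electroweak corrections to $M_W$ and $\sin^2\theta_{eff}^{lept}$ converges. For $M_W$, the light-Higgs series converges for $M_H<M_t-M_W$ and the heavy-Higgs series for $M_H>2M_Z$, and each diverges beyond its boundary. Neither converges for 92 GeV $\lesssim M_H\lesssim$ 182 GeV, an interval that contains the measured mass. For $\sin^2\theta_{eff}^{lept}$ the first boundary moves to $M_H=M_t$. We obtain the large-order behaviour of the light-Higgs series for $M_W$ in closed form. We also show that the heavy-Higgs series becomes convergent at small $M_H$ if four terms built from one-loop functions are left unexpanded. This gives a convergent expansion for every $M_H$. For the subtracted quantities used in earlier tests, its error falls asymptotically by a factor $M_Z^2/M_t^2\approx0.28$ or better per order.

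---

The two-loop contributions of $O(g^4M_t^2/M_W^2)$ to $M_W$ and $s^2_{eff}\equiv\sin^2\theta_{eff}^{lept}$ were first obtained from two versions of the HTE, in which the Higgs boson is treated as light and as heavy [1,2]. Gambino, Sirlin and Weiglein [3] tested them on subtracted quantities $X(M_H)-X(M_H^0)$, using the numerical evaluation [4] of the diagrams that contain both a fermion loop and the Higgs boson. Between 65 GeV and 1 TeV they found deviations of at most 0.8 MeV in $M_W$ and $1.2\times10^{-5}$ in $s^2_{eff}$. That test concerns the first two orders of the expansion, for one class of diagrams.

The complete two-loop corrections have since been calculated [5–7], as have some three-loop classes [8]. The HTE remains in use. It supplied the top-quark vertex diagrams of Ref. [6], where its convergence was judged from the first few terms. It was also applied to the gauge-boson pole masses [9] and, at leading order, to three-loop corrections [10]. Large-mass expansions are known to be asymptotic [11], and domains of convergence are known for one-loop and sunrise integrals [12]. To our knowledge, they have not been found for the electroweak observables, where singularities of individual diagrams may cancel.

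Here we carry the test to all orders in $1/M_t$ and to all two-loop electroweak diagrams. We first prove lower bounds on the radii of convergence. We then exhibit the singularities that make the series diverge, and show how to avoid them.

We work in the on-shell scheme [13], with $c^2=1-s^2=M_W^2/M_Z^2$, $g^2=4\pi\alpha/s^2$, and $M_b=0$. The corrections are defined by $s^2c^2=\pi\alpha(1+\Delta r)/(\sqrt2G_\mu M_Z^2)$ and $s^2_{eff}=s^2(1+\Delta\kappa)$. Let $\Sigma_V$ be the transverse self-energy of $V=W,Z$, with the sign such that $\delta M_V^2={\rm Re}\,\Sigma_V(M_V^2)$ is the bare minus the physical squared mass. The two-loop self-energies enter as

$$
\begin{aligned}
\Delta r^{(2)}&=\frac{\Sigma_W(0)}{M_W^2}+\frac{c^2-s^2}{s^2}\frac{\delta M_W^2}{M_W^2}-\frac{c^2}{s^2}\frac{\delta M_Z^2}{M_Z^2}+\dots,\\
\Delta\kappa^{(2)}&=\frac{c^2}{s^2}\left(\frac{\delta M_Z^2}{M_Z^2}-\frac{\delta M_W^2}{M_W^2}\right)+\dots
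\end{aligned}\tag{1}
$$

The dots stand for the other self-energies, vertex and box diagrams, and products of one-loop terms. The induced two-loop shifts of the observables are

$$
M_W^{(2)}=-\frac{M_W}{2}\frac{s^2}{c^2-s^2}\Delta r^{(2)},\qquad
(s^2_{eff})^{(2)}=s^2\Delta\kappa^{(2)}+\frac{s^2c^2}{c^2-s^2}\Delta r^{(2)}.\tag{2}
$$

The two-loop $\delta M_Z^2$ contributes to all four quantities, whereas the two-loop $\delta M_W^2$ cancels in $(s^2_{eff})^{(2)}$.

We use dimensional regularization with $d=4-2\epsilon$, and the unitary gauge for $W$ and $Z$. Tadpoles are removed by their counterterm. Fermion loops are taken to be $\overline{\rm MS}$-subtracted at a fixed scale $\mu$, which only redefines the bare fields and parameters. Terms without a top line need no expansion and are left exact. For any of the four quantities, $X$ denotes the finite part of the sum of all other terms, and $X^H$ the portion of $X$ that contains a Higgs line.

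To generate the HTE we replace $M_V^2$ by $\tilde M_V^2=\lambda M_V^2$, at fixed $\alpha$, $s^2$ and $M_t$, and expand about $\lambda=0$. External momenta scale accordingly, $\tilde q=\sqrt\lambda\,q$. The light-Higgs series has $\tilde M_H^2=\lambda M_H^2$, and the heavy-Higgs series has $\tilde M_H^2=M_H^2$. At $\lambda=1$ either one takes the form $\sum_nf_n$, where $f_n$ is the coefficient of $\lambda^n\ln^0\lambda$ and includes all logarithms of mass ratios. Half-integer $n$ arise only from the top-mass counterterm. We define

$$
\varrho=\limsup_{n\to\infty}|f_n|^{1/n},
$$

so that the series converges for $\varrho<1$ and diverges for $\varrho>1$.

Let $M_W$ and $M_Z$ have their physical values and let $M_t>M_W+M_Z$. We shall prove the following statements, in which convergence is always to the exact two-loop result.

i) For $M_W$, $\Delta r$ and $\Delta\kappa$, the light-Higgs series converges if $M_H<M_t-M_W$. If $M_H>M_t-M_W$ it diverges, with $\varrho=(M_H+M_W)^2/M_t^2$.

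ii) For $s^2_{eff}$, the light-Higgs series converges if $M_H<M_t$. If $M_H>M_t$ it diverges, with $\varrho=M_H^2/M_t^2$.

iii) For all four quantities, the heavy-Higgs series converges if $M_H>2M_Z$. If $M_H<2M_Z$ it diverges, with $\varrho=4M_Z^2/M_H^2$.

iv) The modified series of Eq. (13) below converges for all $0<M_H<2M_t$. For $X^H$ it has $\varrho\le M_Z^2/M_t^2$, and so does the ordinary heavy-Higgs series when $M_H\ge2M_t$.

We begin with a criterion for convergence. The lines of a two-loop diagram form three chains, each carrying one loop momentum up to external shifts. We combine the lines of each chain with Feynman parameters $u$ and, where convenient, integrate over the quark loop. Apart from a few diagrams treated separately, this gives

$$
I=\int du\,w(u)\int\prod_{i=1}^{j}\frac{d^dl_i}{(\lambda\Delta_i-l_i^2)^{N_i}}\;
\Big[m^2-\lambda\gamma-\beta\big(l_1+\dots+l_j+\sqrt\lambda\,p\big)^2\Big]^{-\nu}.\tag{3}
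$$

Here $j\le2$ counts the light chains, and $\beta=0$ if $j=0$. The weight $w$ is a product of powers of polynomials. The quantities $\Delta_i$, $p^2$, $\beta\ge0$, $\gamma\ge0$ and $m^2$ are bounded rational functions of $u$, and $m^2$ has a positive lower bound. Numerators only shift $d$ and the indices, and supply polynomial factors and powers of $\lambda$ [14].

The momentum integral is of sunrise type, and we evaluate it in position space, as is customary for such integrals [12]. At distance $r$ a light propagator is

$$
r^{2N-d}E_1(\lambda\Delta r^2)+(\lambda\Delta)^{d/2-N}E_2(\lambda\Delta r^2),
$$

and the angular average of the plane wave is $E_3(\lambda p^2r^2)$. Each $E_k(z^2)$ is a multiple of a function $z^{-\sigma}I_\sigma(z)$. It is therefore entire and bounded by a power of $1+|z|$ times $e^{|{\rm Re}\,z|}$. We rescale $r$ so that the heavy propagator falls like $e^{-r}$, and set $\omega=\lambda\beta/(m^2-\lambda\gamma)$.

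The result is a sum of $2^j$ terms. Each is a product of powers of $\beta$, $\lambda\Delta_i$ and $m^2-\lambda\gamma$, times a function of $\omega p^2$ and $\omega\Delta_i$ that is analytic for

$$
\big|{\rm Re}\sqrt{\omega p^2}\big|+\sum_i\big|{\rm Re}\sqrt{\omega\Delta_i}\big|<1.\tag{4}
$$

Divergences at $r=0$ are handled by subtracting a Taylor polynomial and give only poles in the regulators. The left side of Eq. (4) is the real part of a signed sum of the roots. Hence Eq. (4) holds throughout the disc $|\lambda|<R$ if, for all $u$,

$$
\beta\Lambda^2+\gamma\le\frac{m^2}{R},\qquad
\Lambda=\max_\pm\Big|\sqrt{p^2}\pm\sqrt{\Delta_1}\pm\dots\pm\sqrt{\Delta_j}\Big|.\tag{5}
$$

The $u$ integration preserves this analyticity. After a resolution of singularities, the bounded rational functions become smooth, and the $\lambda$-independent singular factors become powers of the coordinates. Such powers define distributions of finite order that are meromorphic in $\epsilon$ and in the indices, which may serve as auxiliary regulators [15]. These distributions act on a function that is smooth in $u$ and analytic in $\lambda$.

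It follows that $I=\sum_k\lambda^{-k\epsilon}I_k(\lambda)$, where each order of $I_k$ in $\epsilon$ is analytic in $|\lambda|<R$ apart from a pole at the origin. Since asymptotic expansions are unique, the Laurent series of the $I_k$ are the HTE. **Thus Eq. (5) implies $\varrho\le1/R$**, and for $R>1$ the series sums to the diagram.

Two simplifications occur if $j=1$ and $\Delta,p^2\ge0$. First, write the heavy denominator as $m^2-Q$. Then $\beta\Lambda^2+\gamma$ is the larger value of $Q$ at $\lambda=1$, when all momenta are collinear and $l=\pm\sqrt\Delta$. Second, Eq. (4) also holds on the circle $|\lambda|=R$, except possibly at $\lambda=R$. Indeed, for $\gamma>0$ one has $|m^2-\lambda\gamma|>m^2-R\gamma$ there, while for $\gamma=0$ the phase of $\omega$ is that of $\lambda$.

Consider now a quark loop whose lines have momenta $\ell+r_i$ and weights $u_i$, and let $u_t$ be the total weight of its top lines. Integration over $\ell$ gives the denominator $u_t(M_t^2-Q)$, with $u_tQ=\sum_{i<k}u_iu_k(r_i-r_k)^2$. For collinear momenta this sum is the variance of the $r_i$. Therefore

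$$
Q\le\tfrac14\max_{i,k}(r_i-r_k)^2\qquad\text{or}\qquad Q\le\max_i(r_i-r_b)^2.\tag{6}
$$

The first bound holds for a pure top loop. The second holds when all $b$ lines have the same momentum $\ell+r_b$.

Since the Higgs boson does not couple to massless fermions, the two-loop diagrams in $X^H$ are self-energies whose quark loop has at most one $b$ line. In the light-Higgs series, the boson chain has

$$
\Delta=(1-x)M_H^2+xM_V^2-x(1-x)q^2,\qquad q\equiv\sqrt{q^2}=0\ \text{or}\ M_V,
$$

with $x=0$ if it contains no $V$ line. Thus $0\le\Delta\le\bar M_V^2$, where $\bar M_V=\max(M_H,M_V)$. At $l=\pm\sqrt\Delta$, every difference $|r_i-r_k|$ is at most $q+\bar M_V$. Eqs. (5) and (6) then allow us to take

$$
\frac{M_t^2}{R}=(M_W+\bar M_W)^2,\qquad \bar M_W^2,\qquad \tfrac14(M_Z+\bar M_Z)^2\tag{7}
$$

for $\delta M_W^2$, $\Sigma_W(0)$, and the neutral self-energies, respectively.

In products of one-loop terms, the factors without a top line are homogeneous in $\lambda$ up to logarithms. The other factors, including the top-mass counterterm, are elementary functions with radii at least $M_t^2/M_W^2$, $4M_t^2/M_Z^2$ or $4M_t^2/M_H^2$.

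We next show that all diagrams without a Higgs line satisfy

$$
\varrho\le(M_W+M_Z)^2/M_t^2.\tag{8}
$$

Those evaluated at zero momentum reduce by partial fractions to vacuum integrals with $\beta\le1$, $\gamma=0$ and $\Lambda\le M_Z$.

In the neutral self-energies and the $Z\ell\bar\ell$ vertex at $q^2=M_Z^2$, each chain is either purely top or purely light. Write $q=p_1+p_2$ with lightlike $p_i$. Then $p$ is a combination of the $p_i$ with coefficients in $[-1,1]$, so $|p^2|\le M_Z^2$. Integrating out a pure top loop gives $\beta\le1/4$, $\gamma\le M_Z^2/4$ and $|\Delta|\le M_Z^2$. Hence $\beta\Lambda^2+\gamma\le5M_Z^2/4$.

For a top-bottom loop in these diagrams we use $j=2$ and $\beta=1$. The third chain contains only $W$ bosons and leptons, so its $|\Delta|$ is at most $M_W^2$. It is then enough to show that $\Lambda_b^2+\gamma\le M_Z^2$, where $\Lambda_b=\max|\sqrt{p^2}\pm\sqrt{\Delta_b}|$. This is immediate if no external boson is attached to the quarks, because $\Delta_b=\gamma=0$.

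Otherwise $p^2=(y_1-x)(y_2-x)M_Z^2$ with $x,y_i\in[0,1]$, and the quark chain carrying the incoming boson contributes $x(1-x)M_Z^2$ to $\gamma$ or to $-\Delta_b$. In a self-energy $y_1=y_2=y$, and the other quark chain contributes at most $y(1-y)M_Z^2$. We find

$$
\frac{\Lambda_b^2+\gamma}{M_Z^2}\le
\begin{cases}
(x-y)^2+x(1-x)+y(1-y)&\text{self-energy},\\
\max(x,1-x)^2+x(1-x)&\text{vertex, }p^2\ge0,\\
4x(1-x)&\text{vertex, }p^2<0.
\end{cases}
$$

None of these exceeds one.

For $\delta M_W^2$, the argument leading to Eq. (7) applies with $\bar M_W$ replaced by $M_Z$, provided the quark loop has at most one $b$ momentum. For diagrams with two $b$ momenta we use

$$
\int_0^{z_0}\frac{z^{\sigma-1}dz}{z+\delta}=\frac{\pi\,\delta^{\sigma-1}}{\sin\pi\sigma}+\sum_{k\ge0}\frac{(-\delta)^kz_0^{\sigma-1-k}}{\sigma-1-k},\qquad0<\delta<z_0,\tag{9}
$$

and its derivative in $\delta$. If the integrand is multiplied by a power series in $z$ of radius larger than $z_0$, termwise integration still gives absolutely convergent series.

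Suppose first that all top lines have the same momentum $P$. We hold the light masses fixed and expand in $1/M_t^2$. The rest of the integrand is a power of $(P-q)^2$ times a one-loop two-point function. This function has masses $0$ and $\sqrt\Delta\le M_Z$, and momentum $P-yq$ with $0\le y\le1$. Its large-momentum expansion converges for $|(P-yq)^2|>\Delta$ [12]. For Euclidean $P$ of length $\rho$,

$$
-(P-yq)^2=(\rho-iyM_We^{i\theta})(\rho-iyM_We^{-i\theta}).
$$

The expansion in $1/\rho$ therefore converges for $\rho>M_W+M_Z$. Choose $L$ between $M_W+M_Z$ and $M_t$. Then Eq. (9), with $z=1/\rho^2$ and $\delta=1/M_t^2$, covers the region $\rho>L$.

The Wick rotation actually makes $P-q$ Euclidean, with $q$ routed through the top and $W$ lines. Outside a ball of radius slightly larger than $M_W$, all denominators keep a positive real part when the contour is shifted by any fraction of $q$. There we may take $P$ Euclidean, as assumed. On the ball and on the connecting piece, $|P^2|$ exceeds $2M_W^2$ by an arbitrarily small amount at most. Thus $|P^2|\le L^2$ on the whole remaining contour, and the top propagator expands in a geometric series. Letting $L$ approach $M_W+M_Z$ gives Eq. (8).

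The last diagram has a $Z$ or photon of momentum $k$ exchanged between $t$ and $b$. Cancelling numerators reduces it to the previous cases and to the ultraviolet-finite scalar integral. Let $G(z,\lambda)$ be the angular average of its quark box at $z=-k^2$. For $z>0$, routing $q$ through the top lines shows that $G$ is analytic in $|\lambda|<M_t^2/M_W^2$.

For small $z$ we combine the two $b$ lines with a parameter $x$ and the two top lines with a parameter $y$. The box takes the form (3) with $j=\beta=1$ and

$$
\lambda\Delta\to-x(1-x)k^2,\qquad\lambda\gamma\to y(1-y)k^2,\qquad\sqrt\lambda\,p\to\tilde q+(y-x)k.
$$

The signed sums of roots in Eq. (5) become the eigenvalues of

$$
\sqrt\lambda\,M_W\,\vec\sigma\cdot\vec n'+\sqrt{k^2}\,\Big[(y-x)\,\vec\sigma\cdot\vec n\pm i\sqrt{x(1-x)}\Big],
$$

where $\vec\sigma$ are the Pauli matrices and $\vec n,\vec n'$ are real unit vectors. The squared norm of the bracket is $(y-x)^2+x(1-x)\le1-y(1-y)$. By the triangle inequality, $G=G_1+z^{-\epsilon}G_2$ with $G_{1,2}$ analytic for $\sqrt{|z|}+\sqrt{|\lambda|}\,M_W<M_t$. We split the $z$ integral just above $|\lambda|M_Z^2$ and apply Eq. (9) with $\delta=\lambda M_Z^2$. For the photon, $\delta=0$ and one integrates termwise.

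This proves Eq. (8). Together with Eq. (7) and the cancellation of $\delta M_W^2$ in $s^2_{eff}$, it establishes convergence in i) and ii).

We turn to the heavy-Higgs series for $X^H$. If both ends of the Higgs line are on the quark loop, there is no light chain. After all denominators are combined, $\gamma$ is at most the value of the quadratic form at zero Higgs momentum, and Eq. (6) gives $\varrho\le M_Z^2/M_t^2$. In the other diagrams the quark loop is a triangle or a bubble. With $k_H$ and $k_V$ the momenta of the internal bosons,

$$
Q=a_Hk_H^2+a_Vk_V^2+a_q\tilde q^2,\qquad4a_H+a_V+a_q\le1.\tag{10}
$$

Here $(a_H,a_V,a_q)=(u_1u_2,u_1u_3,u_2u_3)/u_t$, and lines 1 and 2 are the top lines at the Higgs vertex. Bubbles correspond to $u_3=0$ or $u_2=0$. The inequality follows from $4u_1u_2\le(1-u_3)^2$ and $u_t\ge1-u_3$.

Absorb the Higgs propagator into the heavy denominator with weight $1-\tau$, so that $m^2=\tau M_t^2+(1-\tau)M_H^2$. At $k_V=\pm M_V$ we have $k_H^2\le4M_V^2$ and $Q\le M_V^2$. Eq. (5) gives

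$$
\varrho\le\max\big(M_Z^2/M_t^2,\ 4M_Z^2/M_H^2\big).
$$

The one-loop products obey the same bound (cf. Eq. (14)). This proves convergence in iii), and the last claim in iv).

For $M_H<2M_t$ we can isolate the source of the second ratio. Let $\varphi(k_H^2,k_V^2)=(M_t^2-Q)^{-\nu}$ and $D_i=\tilde M_i^2-k_i^2$. We write

$$
\frac{\varphi(k_H^2,k_V^2)}{D_HD_V}=\frac{\varphi(\tilde M_H^2,\tilde M_V^2)}{D_HD_V}
+\frac{\varphi(\tilde M_H^2,k_V^2)-\varphi(\tilde M_H^2,\tilde M_V^2)}{D_HD_V}
+\frac{\varphi(k_H^2,k_V^2)-\varphi(\tilde M_H^2,k_V^2)}{D_HD_V}.\tag{11}
$$

If a bubble doubles a propagator, we subtract one more Taylor term. Each difference is an integral of a derivative of $\varphi$ along a segment with parameter $\tau\in[0,1]$. This cancels $D_V$ in the second term and $D_H$ in the third.

The third term is again of the form (3), now with $m^2=M_t^2-(1-\tau)a_HM_H^2$. By Eq. (10),

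$$
\beta\Lambda^2+\gamma\le(4\tau a_H+a_V+a_q)M_V^2\le\big[1-4(1-\tau)a_H\big]M_V^2\le m^2M_V^2/M_t^2.
$$

The second term has no light chain. At $k_H=0$ it obeys the same inequality with $\tau=0$. Both terms therefore have $\varrho\le M_Z^2/M_t^2$.

The first term is a one-loop integral whose coefficient is analytic in $|\lambda|<M_t^2/M_Z^2$, again by Eq. (10). Its double poles cancel against the on-shell mass counterterms. Up to one-point integrals, it is proportional to

$$
B_V(\tilde q^2)=-\int_0^1dx\,\ln\frac{(1-x)M_H^2+x\tilde M_V^2-x(1-x)\tilde q^2}{\mu^2}.
$$

Including the one-loop products, we obtain

$$
X^H=Y+X^{reg},\qquad Y=\sum_{V=W,Z}\Big[c_V(\lambda)B_V(\tilde M_V^2)+c_V^0(\lambda)B_V(0)\Big].\tag{12}
$$

The series of $X^{reg}$ has $\varrho\le M_Z^2/M_t^2$. The coefficients $c_V$ and $c_V^0$ are one-loop quantities, analytic in $|\lambda|<M_t^2/M_Z^2$ apart from a pole at the origin. In each two-loop diagram they are given by the residue of the integrand at $D_H=D_V=0$.

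Denote by $[\ ]_N$ the truncation of the heavy-Higgs series at order $N$. The modified approximation is

$$
X_N^{mod}=[X]_N+Y-[Y]_N.\tag{13}
$$

Its error is the remainder of the series for $X-Y$, so Eqs. (8) and (12) prove iv). No two-loop calculation beyond $[X]_N$ is required.

To prove divergence in iii), put $\xi=\lambda M_V^2/M_H^2$ and $\zeta=\sqrt{1-4\xi}$. Then

$$
B_V(\tilde M_V^2)=2-\ln\frac{M_H^2}{\mu^2}+\Big(\frac{1-\zeta}{2\xi}-1\Big)\ln\xi+\frac\zeta\xi\ln\frac{1+\zeta}2.\tag{14}
$$

The function itself is regular for all $\lambda>0$. Once its $\ln\lambda$ term is removed, however, what is left has the singular part $\zeta\ln\lambda/(2\xi)$ at $\xi=1/4$. Hence $\sum f_n\lambda^n$ contains $c_Z\,\zeta\ln\lambda/(2\xi)$ near $\lambda_Z=M_H^2/(4M_Z^2)$. For $\lambda_Z<1$, all other terms have a larger radius, that of $B_V(0)$ being $M_H^2/M_V^2$. A zero of $c_Z$ at $\lambda_Z$ would only weaken the branch point. It remains to exclude that $c_Z$ vanishes identically.

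At one loop, the coefficient of $B_V$ in $\delta M_V^2$ is

$$
\frac1{48\pi^2}\sum_{pol}|{\cal M}(H\to VV)|^2=\frac{M_H^4-4M_H^2\tilde M_V^2+12\tilde M_V^4}{48\pi^2v^2},\qquad v=\frac{2\tilde M_W}{g},\tag{15}
$$

which is positive for real masses. At two loops the residue is the top-loop correction to this squared amplitude [16], with wave-function factors for the two internal lines. In particular, $c_Z$ contains the one-loop derivative $\Sigma_Z'(\tilde M_Z^2)$, through $\delta M_Z^2$ only and with a non-zero coefficient.

Continue $c_Z$ through the upper half plane to $\lambda=4M_t^2(1+i\eta)/M_Z^2$, and let $\eta\to0$. Since the vector coupling of the top does not vanish, $\Sigma_Z'$ grows like $\eta^{-1/2}$. The other two-point contributions stay bounded. The triangles contain at most one inverse power of

$$
D=M_t^2(1-2u_3)^2-u_1u_2M_H^2-4i\eta M_t^2u_3(1-u_3).
$$

The curve ${\rm Re}\,D=0$ is a smooth conic that stays away from $u_3=0,1$. The bound $|D|\ge|{\rm Re}\,D|^{3/4}|{\rm Im}\,D|^{1/4}$ then shows that the triangles are $O(\eta^{-1/4})$. Thus $c_Z$ is unbounded, and iii) follows.

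It remains to prove divergence in i) and ii). In the light-Higgs series, write the Higgs-dependent two-loop diagrams of $\Sigma_W$ as $F_0(\lambda)+F_1(\lambda)\ln\lambda$. The logarithm comes from expanding the subtracted quark loop in its momenta and integrating over the boson chain [11]. Only a single logarithm occurs, since that integration gives a simple pole in $\epsilon$.

We apply Eq. (11) order by order. By Eq. (10), its first and third terms contribute to $F_1$ with radius at least $\min(M_t^2/M_W^2,4M_t^2/M_H^2)$. So does the bubble on the Higgs line. In the second term, and in the quark box, the only propagator left is $1/D_H$. Integrating a polynomial against it gives $(\tilde M_H^2/16\pi^2)\ln\lambda$ times the angular average of the polynomial on the mass shell. Therefore

$$
F_1=\frac{\lambda M_H^2}{16\pi^2}\,\frac2\pi\int_0^\pi d\theta\,\sin^2\theta\;T(\hat s)+\dots,\qquad
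\hat s=\lambda\,(M_H^2+q^2+2M_Hq\cos\theta),\tag{16}
$$

where the dots have the radius just quoted. Here $T$ is the polarization-averaged forward amplitude for $WH\to WH$, with its pole part at $\hat s=\tilde M_W^2$ removed. It includes the one-loop diagrams with a $t\bar b$ cut in $\hat s$. The crossed diagrams compensate the symmetry factor 1/2.

The first singularity of $T$ is the normal threshold $\hat s=M_t^2$, where $M_t^2-Q$ vanishes linearly at a corner of the parameter space. Near it,

$$
T=T_{reg}-\frac1\pi\,{\rm Im}\,T\;\ln(M_t^2-\hat s),
$$

where $T_{reg}$ and the continuation of ${\rm Im}\,T$ are analytic in $\hat s$ and $\lambda$. Unitarity gives ${\rm Im}\,T$ in terms of the tree amplitude for $WH\to t\bar b$, which is related by crossing to the decay $t\to bWH$ [17]. At threshold the $b$ momentum vanishes. With $P$ the top momentum and $\varepsilon$ the $W$ polarization, the amplitude is

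$$
{\cal M}=\frac{g}{\sqrt2\,v}\,\bar u_t\left[\frac{M_t}{\gamma\cdot\tilde q-M_t}\,\gamma\cdot\varepsilon
+2\,\frac{\tilde M_W^2\,\gamma\cdot\varepsilon-(\varepsilon\cdot P)\,\gamma\cdot P}{M_t^2-\tilde M_W^2}\right]\frac{1-\gamma_5}{2}\,v_b.\tag{17}
$$

The spin sum of $|\bar u_t\,\gamma\cdot\varepsilon\,\frac12(1-\gamma_5)v_b|^2$ is $\hat s-M_t^2$ for a unit vector $\varepsilon$ orthogonal or parallel to $P$. The phase space is $(\hat s-M_t^2)/(8\pi M_t^2)$. To leading order at threshold, with $N_c=3$,

$$
{\rm Im}\,T=\frac{N_c\,g^2K}{32\pi v^2M_t^2}\,(\hat s-M_t^2)^2,\tag{18}
$$

where $K$ is the polarization average of the squared factor that multiplies $\gamma\cdot\varepsilon$ in the bracket of Eq. (17).

For $q=M_W$, the threshold is first reached at $\theta=0$ and $\lambda_W=M_t^2/(M_H+M_W)^2$. There $\tilde q$ is parallel to $P$, and the factor is $-(M_t+2\tilde M_W)/(M_t+\tilde M_W)$ for all three polarizations. For $q=0$, it is reached at $\lambda_0=M_t^2/M_H^2$, and the average is taken with $-g^{\mu\nu}/4$. The factor is then $(3\tilde M_W^2-M_t^2)/(M_t^2-\tilde M_W^2)$ for $\varepsilon\perp P$, and $-3$ for $\varepsilon\parallel P$. The two cases give

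$$
K_W=\left(\frac{M_H+3M_W}{M_H+2M_W}\right)^2,\qquad
K_0=\frac34\left[\left(\frac{M_H^2-3M_W^2}{M_H^2-M_W^2}\right)^2-3\right].\tag{19}
$$

Clearly $K_W>0$, while $K_0<0$ for $M_H>2M_W$. For $q=0$, therefore, $F_1$ has a singularity $(\lambda_0-\lambda)^2\ln(\lambda_0-\lambda)$.

For $q=M_W$ and small $\theta$, we have $M_t^2-\hat s\simeq M_t^2(\delta+b\theta^2)$, with $\delta=1-\lambda/\lambda_W$ and $b=M_HM_W/(M_H+M_W)^2$. The non-analytic part of $\int_0d\theta\,\theta^2(\delta+b\theta^2)^2\ln(\delta+b\theta^2)$ is $-\Gamma(\frac32)\Gamma(-\frac72)\,b^{-3/2}\delta^{7/2}$. The singular part of $F_1/\tilde M_W^2$ is then $C\,\Gamma(-\frac72)\,\delta^{7/2}[1+O(\delta)]$, where

$$
C=\frac{N_cK_W}{8\sqrt\pi}\left(\frac{g^2}{16\pi^2}\right)^2\left(1+\frac{M_H}{M_W}\right)^5\sqrt{\frac{M_H}{M_W}}.\tag{20}
$$

The self-energies themselves are regular at $\lambda_W$ and $\lambda_0$, because ${\rm Re}\,Q\le\lambda M_W^2<M_t^2$ for Euclidean $k_H$. Hence $F_0$ has the singular part of $-F_1\ln\lambda$. No other term can cancel it. If $\lambda_W<1$, all contributions other than $\delta M_W^2$ have a larger radius, by Eqs. (7) and (8). If $\lambda_0<1$, the same holds for all contributions to $s^2_{eff}$ other than $\Sigma_W(0)$. This completes the proof of i) and ii).

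We saw after Eq. (5) that $\lambda_W$ is the only singularity on its circle. It therefore fixes the asymptotics of the coefficients [18]. Since the coefficient of $\lambda^n$ in $\Gamma(-\frac72)\delta^{7/2}$ is $\lambda_W^{-n}\,\Gamma(n-\frac72)/n!$, the terms of integer order in the light-Higgs series for $M_W^{(2)}$ are

$$
f_n=-\frac{M_W}2\,C\,\ln\varrho\;\frac{\varrho^n}{n^{9/2}}\,\big[1+O(1/n)\big],\qquad
\varrho=\frac{(M_H+M_W)^2}{M_t^2}>1.\tag{21}
$$

The analytic results of Ref. [1] provide three checks. Let $h=M_H^2/M_t^2$ and $x_t=M_t^2/(16\pi^2v^2)$. For $M_W\to0$ and general $\theta$, Eq. (17) gives $K=(10\cos^2\theta-7)/3$. With the measure of Eq. (16), $\langle K\rangle=-3/2$ and $\langle K\cos^2\theta\rangle=-1/6$. These two moments fix the leading singular terms at $h=1$:

$$
-\frac{\Sigma_W(0)}{M_W^2}\to-3N_cx_t^2(1-h)^2\ln h\,\ln(1-h),
$$

$$
\frac{\Sigma_W(0)-\delta M_W^2}{M_W^2}\to-\frac{N_c}{12}\left(\frac{g^2}{16\pi^2}\right)^2\frac{M_t^2}{M_W^2}\ln h\,\ln(1-h).
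$$

Both agree with the coefficients of ${\rm Li}_2(1-h)=\pi^2/6-{\rm Li}_2(h)-\ln h\ln(1-h)$ in Eqs. (10b) and (7b) of Ref. [1]. In addition, Eq. (15) multiplied by the known heavy-top correction $-5x_t$ to $H\to WW$ [16] reproduces the coefficient of $B_W$ in Eq. (10a) of that paper.

Table 1 lists $\varrho$ for $X^H$, with $M_t=172.6$ GeV, $M_W=80.37$ GeV and $M_Z=91.19$ GeV. Both standard series for $M_W$ diverge for 92.2 GeV $<M_H<$ 182.4 GeV. These inputs satisfy $M_t>M_W+M_Z$ by only 1 GeV, but that condition is needed only for the diagrams without a Higgs line. Those diagrams cancel in the subtracted quantities of Ref. [3]. If the reference point $M_H^0=65$ GeV is evaluated with the light-Higgs series, statements i)–iv) hold for these quantities whenever $M_t>2M_W$.

The divergence does not conflict with the good agreement found at low order in Ref. [3]. At $M_H=125.2$ GeV, the leading term of Eq. (21) is $-4.5\ {\rm MeV}\times n^{-9/2}(1.42)^n$. Its magnitude decreases to a few keV near $n=13$ before it grows. The heavy-Higgs series behaves as $n^{-3/2}(2.12)^n$, unless $c_Z(\lambda_Z)$ happens to vanish. This suggests that it stops improving much earlier.

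Two limitations should be noted. We have bounded the rates of convergence, but have not evaluated the constants in front of the remainders. Also, all statements refer to strict two-loop order. In particular, an iterative solution for $M_W$ leaves a three-loop remnant of $\delta M_W^2$ in $s^2_{eff}$, to which ii) does not apply.

In summary, we have found the exact ranges of $M_H$ in which the two standard forms of the HTE converge for the complete two-loop corrections. At the physical masses, both forms diverge for $M_W$, and only the light-Higgs form converges for $\sin^2\theta_{eff}^{lept}$. The expansion of the vertex diagrams used in Ref. [6] converges for $M_t>M_W+M_Z$. With the one-loop terms of Eq. (13) added for $M_H<2M_t$, the heavy-Higgs series converges to the exact two-loop values of both observables at every Higgs mass.

**References**

[1] G. Degrassi, P. Gambino and A. Vicini, Phys. Lett. B383 (1996) 219, hep-ph/9603374.

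[2] G. Degrassi, P. Gambino and A. Sirlin, Phys. Lett. B394 (1997) 188; G. Degrassi and P. Gambino, hep-ph/9905472.

[3] P. Gambino, A. Sirlin and G. Weiglein, hep-ph/9903249.

[4] S. Bauberger and G. Weiglein, hep-ph/9707510; G. Weiglein, hep-ph/9807222.

[5] A. Freitas, W. Hollik, W. Walter and G. Weiglein, Phys. Lett. B495 (2000) 338 and Nucl. Phys. B632 (2002) 189; M. Awramik and M. Czakon, Phys. Rev. Lett. 89 (2002) 241801 and Phys. Lett. B568 (2003) 48; A. Onishchenko and O. Veretin, Phys. Lett. B551 (2003) 111.

[6] M. Awramik, M. Czakon, A. Freitas and G. Weiglein, hep-ph/0407317 and hep-ph/0408207.

[7] W. Hollik, U. Meier and S. Uccirati, hep-ph/0507158; M. Awramik, M. Czakon and A. Freitas, JHEP 11 (2006) 048.

[8] L. Chen and A. Freitas, arXiv:2002.05845 and arXiv:2012.08605; I. Dubovyk, A. Freitas, J. Gluza and J. Usovitsch, arXiv:2603.06571.

[9] F. Jegerlehner, M. Yu. Kalmykov and O. Veretin, hep-ph/0105304 and hep-ph/0212319.

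[10] M. Faisst, J. H. Kühn, T. Seidensticker and O. Veretin, Nucl. Phys. B665 (2003) 649.

[11] V. A. Smirnov, Mod. Phys. Lett. A10 (1995) 1485; F. A. Berends, A. I. Davydychev and V. A. Smirnov, hep-ph/9602396.

[12] E. Mendels, Nuovo Cim. 45A (1978) 87; E. E. Boos and A. I. Davydychev, Theor. Math. Phys. 89 (1991) 1052; F. A. Berends, M. Buza, M. Böhm and R. Scharf, Z. Phys. C63 (1994) 227.

[13] A. Sirlin, Phys. Rev. D22 (1980) 971.

[14] O. V. Tarasov, Phys. Rev. D54 (1996) 6479.

[15] M. F. Atiyah, Comm. Pure Appl. Math. 23 (1970) 145.

[16] B. A. Kniehl, Nucl. Phys. B352 (1991) 1 and B357 (1991) 439.

[17] R. Decker, M. Nowakowski and A. Pilaftsis, hep-ph/9301283; G. Mahlon and S. Parke, hep-ph/9412250.

[18] P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. 3 (1990) 216.

| $M_H$ (GeV) | Light Higgs, $M_W$ | Light Higgs, $s^2_{eff}$ | Heavy Higgs | Eq. (13) |
|---|---|---|---|---|
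| 65 | ≤ 0.87 | ≤ 0.28 | 7.87 | ≤ 0.28 |
| 100 | 1.09 | ≤ 0.34 | 3.33 | ≤ 0.28 |
| 125.2 | 1.42 | ≤ 0.53 | 2.12 | ≤ 0.28 |
| 300 | 4.86 | 3.02 | ≤ 0.37 | ≤ 0.28 |
| 600 | 15.5 | 12.1 | ≤ 0.28 | not needed |
| 1000 | 39.2 | 33.6 | ≤ 0.28 | not needed |

Table 1: The asymptotic factor per order, $\varrho$, for the Higgs-dependent two-loop corrections. Entries above one are the exact growth rates, rounded, and indicate divergence. The last two columns apply to both observables.
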